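\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\baselineskip=17pt

\title[On the dimension ind of Smirnov's compacta]{No cube raises the small transfinite dimension of an infinite-dimensional Smirnov compactum by more than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shall compute the small transfinite dimension of every Smirnov compactum $S_\alpha$,
which solves a problem going back to the work of Ju.~M.~Smirnov and L.~A.~Luxemburg.
In particular, $\ind S_{\omega+n}=\omega+2$ for all $n\geq 2$, whereas the earlier upper
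estimates grew with $n$.
\end{abstract}

\maketitle

\section{Introduction}

We work with separable metrizable spaces, the compact ones being called compacta, and we use the
language of \cite{En}. The symbols $\ind$ and $\Ind$ stand for the small and the large transfinite
inductive dimension, $I=[0,1]$, and $\omega\cdot\gamma$ is the sum of $\gamma$ copies of the first
infinite ordinal $\omega$.

Smirnov's compacta $S_\alpha$, $\alpha<\omega_1$, continue the sequence of cubes $S_n=I^n$ into the
transfinite. One multiplies by $I$ at successor steps and takes one-point compactifications of free
unions at limit steps.

Smirnov \cite{Sm} showed in 1959 that $\Ind S_\alpha=\alpha$. The next theorem solves the problem of
finding $\ind S_\alpha$, cf. \cite{Lu2}, \cite{Ch} and \cite{En}, sec.~7.1.

\medskip

\begin{theorem}\label{main}
Write an infinite countable ordinal as $\alpha=\omega+\omega\cdot\gamma+n$, with $n$ finite. Then
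\[
\ind S_\alpha=
\begin{cases}
\omega+\gamma+2, & \text{if } n\geq 2,\\
\omega+\gamma+1, & \text{if } n=1, \text{ or } n=0 \text{ and } \gamma \text{ is a successor},\\
\omega+\gamma, & \text{if } n=0 \text{ and } \gamma \text{ is zero or a limit}.
\end{cases}
\]
\end{theorem}

\medskip

Thus all the compacta $S_{\omega+2},S_{\omega+3},\ldots,S_{\omega+\omega}$ have small transfinite
dimension $\omega+2$, and $\ind S_{\omega^2}=\omega+\omega$.

Lev\v{s}enko \cite{Le} proved that the ordinals $\ind S_\alpha$ are unbounded in $\omega_1$. Luxemburg
\cite{Lu1}, \cite{Lu2} discovered that they may differ from $\alpha$, showing that
$\ind S_{\omega+2}=\ind S_{\omega+3}=\omega+2$. The lower estimates in Theorem \ref{main} follow
quickly from one of his inequalities, and our contribution lies in the upper estimates.

The best earlier upper estimate known to us is due to Chatyrko \cite{Ch}:
$\ind S_{\lambda+2^k-1}\leq\lambda+k$ for limit $\lambda$. It leaves two possibilities for
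$\ind S_{\omega+4}$, and it does not tell whether the sequence $\ind S_{\omega+n}$ is eventually
constant.

The plan of the proof resembles that of Pol and Re\'{n}ska \cite{PR}, although no result of that paper
is used. They climb Smirnov's scale by transfinite induction, with maps determined by the product
structure, and carry along a smallness condition which lets the pieces be put together at limit
steps. We work with partitions rather than maps. Our partitions in $S_\lambda\times I^n$ are
determined, up to arbitrarily small neighbourhoods, by sequences of partitions in the factor $I^n$.
The new ingredient is the construction of these sequences from cocycles with values in free groups.
It gives a partition which can be cut, around each point, along a set that splits over $I^n$ into
small pieces, however large $n$ may be.

Sec.~2 collects the known facts we rely on, and Theorem \ref{main} is proved in sec.~3. In sec.~4 we
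note two consequences and apply the construction to the inductive compactness degree of de Groot.

\section{Partitions, Smirnov's compacta and free groups}

{\bf (A)} A partition in $X$ between disjoint closed sets $A$, $B$ is a closed set whose complement is
the union of two disjoint open sets, its sides, containing $A$ and $B$, respectively. The empty space
has dimension $-1$, and $\Ind X\leq\mu$ if between any two disjoint closed sets in $X$ there is a
partition $L$ with $\Ind L<\mu$. Taking one of the two sets to be a point, one defines $\ind$. Both
dimensions are monotone with respect to closed subspaces, and they coincide if one of them is finite.

\medskip

\begin{remark}\label{ext}
If $Z$ is closed in $X$ and $L'$ is a partition in $Z$ between $A\cap Z$ and $B\cap Z$, then there is a
partition $L$ in $X$ between $A$ and $B$ with $L\cap Z\subset L'$, cf. \cite{En}, 1.2.9.
\end{remark}

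\medskip

Let $\lambda_\gamma=\omega+\omega\cdot\gamma$. This is the increasing enumeration of the infinite
limit ordinals.

\medskip

\begin{theorem}\label{lux} (\cite{Lu2}).
If $Z$ is a compactum and $\ind Z\leq\omega+\gamma$, then $\Ind Z\leq\lambda_\gamma$.
\end{theorem}

\medskip

Let us recall the argument, which goes by induction on $\gamma$. By compactness, between two disjoint
closed sets in $Z$ there is a partition covered by finitely many compacta $Z_i$ with
$\ind Z_i<\omega+\gamma$, and hence with $\Ind Z_i<\lambda_\gamma$. By Lev\v{s}enko's sum theorem
(\cite{Le}, cf. \cite{En}, sec.~7.2), if finitely many closed sets have $\Ind$ less than a limit
ordinal, then so does their union.

\medskip

{\bf (B)} The compactum $S_0$ is a point and $S_{\alpha+1}=S_\alpha\times I$. For limit $\lambda$, the
compactum $S_\lambda$ is the free union of all $S_\beta$, $\beta<\lambda$, compactified by a point
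$\infty$.

The essentiality of these products will be used in the following form, cf. \cite{Sm}, \cite{He}. For
$n=0$ it says that $\Ind S_\nu\geq\nu$.

\medskip

\begin{theorem}\label{ess}
Let $L_i$, $i\leq n$, be a partition in $S_\nu\times I^n$ between the sets where the $i$-th coordinate
in $I^n$ equals $0$ and $1$. Then $Z=L_1\cap\ldots\cap L_n$ satisfies $\Ind Z\geq\nu$.
\end{theorem}

\medskip

Indeed, for $\nu=0$ this is the classical fact that $Z\neq\emptyset$, cf. \cite{En}, 1.8.1, and we
proceed by induction on $\nu$, for all $n$ at once. If $\nu=\mu+1$, consider the two faces
corresponding to the factor $I$ in $S_\nu=S_\mu\times I$. By Remark \ref{ext} and the inductive
assumption, each partition in $Z$ between the traces of these faces has $\Ind$ at least $\mu$. If $\nu$
is a limit, one intersects $Z$ with the sets $S_\beta\times I^n$, $\beta<\nu$.

\medskip

{\bf (C)} Given a set $\mathcal A$, let $F$ be the free group with one generator $x_\sigma$ for each
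finite $\sigma\subset\mathcal A$. For finite $J\subset\mathcal A$, let $F_J$ be the subgroup generated
by the $x_\sigma$ with $\sigma\subset J$. We abbreviate $J\setminus\{a\}$ to $J-a$. Each
$a\in\mathcal A$ determines two endomorphisms of $F$,
\[
\pi_a(x_\sigma)=x_{\sigma\setminus\{a\}},\qquad \iota_a(x_\sigma)=x_{\sigma\cup\{a\}}.
\]
They are idempotent, $\pi_a\iota_a=\pi_a$, $\iota_a\pi_a=\iota_a$, and those with different indices
commute.

The following is a variant of Moore's argument that simplicial groups satisfy the extension
condition, cf. \cite{Ma}, \textsection 17.

\medskip

\begin{lemma}\label{moore}
Let $J\subset\mathcal A$ be finite and non-empty, and let $g_a\in F_{J-a}$, $a\in J$, satisfy
$\pi_b(g_a)=\pi_a(g_b)$ for all $a,b\in J$. Then there is $g\in F_J$ with $\pi_a(g)=g_a$ for all
$a\in J$, which lies in every subgroup $F_{J'}$ containing all the $g_a$.
\end{lemma}

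\medskip

To see this, let $J=\{a_1,\ldots,a_s\}$, $h_0=1$ and
$h_j=h_{j-1}\,\pi_{a_j}(h_{j-1})^{-1}\,g_{a_j}$. Then $\pi_{a_j}(h_j)=g_{a_j}$, and for $i<j$ we get
inductively
\[
\pi_{a_i}(h_j)=g_{a_i}\,\pi_{a_j}(g_{a_i})^{-1}\,\pi_{a_i}(g_{a_j})=g_{a_i}.
\]
As each $\pi_a$ maps $F_{J'}$ into itself, $g=h_s$ has the required properties.

\section{Proof of Theorem 1.1}

{\bf (A)} Let $n\geq1$ and $X=S_{\lambda_\gamma}\times I^n$. Listing the ordinals less than
$\lambda_\gamma$ as $\beta_1,\beta_2,\ldots$, we split $X$ into the cube $C=\{\infty\}\times I^n$ and
the closed-and-open sets
\[
X_k=S_{\beta_k}\times I^n=S_{\beta_k+n}.
\]
Let $r:X\to I^n$ be the projection and $r_k=r|X_k$. ``Almost all'' will mean all but finitely many.

Let $A$, $B$ be disjoint closed sets in $X$, and let $A'$, $B'$ be disjoint closed sets in $I^n$ whose
interiors in $I^n$ contain $r(A\cap C)$ and $r(B\cap C)$, respectively. By compactness,
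$A\cap X_k\subset r_k^{-1}(A')$ and $B\cap X_k\subset r_k^{-1}(B')$ for almost all $k$.

Suppose that $L_k$ is a partition in $X_k$ between $A\cap X_k$ and $B\cap X_k$ which, for almost all
$k$, is a partition between $r_k^{-1}(A')$ and $r_k^{-1}(B')$. Then there is a partition $L$ in $X$
between $A$ and $B$ with $L\cap X_k=L_k$ for all $k$. Its first side is the union of
$C\cap r^{-1}(\Int A')$ and the first sides of the $L_k$, which is an open set, and its second side is
defined likewise. We shall say that $L$ is assembled from the $L_k$. If $A$ is a point of $C$, any
finite number of the $L_k$ can be taken to be empty.

A closed set $Z\subset X$ will be called thin if, for each $\theta>0$ and almost all $k$, the set
$r(Z\cap X_k)$ is a finite union of pairwise disjoint closed sets of diameter less than $\theta$.

\begin{claim}\label{thin}
If $Z$ is thin, $\mu\geq\omega$ and $\ind(Z\cap X_k)\leq\mu$ for all $k$, then $\ind Z\leq\mu$.
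\end{claim}

The sets $X_k$ being closed-and-open, only points $x\in Z\cap C$ need attention. Let $B$ be a closed
set missing $x$, and choose $A'$, $B'$ as above for $A=\{x\}$. For almost all $k$, none of the small
pieces of $r(Z\cap X_k)$ meets both $A'$ and $B'$, so some partition in $I^n$ between $A'$ and $B'$
misses $r(Z\cap X_k)$. From the preimages of these partitions, and the empty sets for the remaining
$k$, we assemble a partition between $x$ and $B$. It meets $Z$ in a subset of $C$, hence in a
finite-dimensional set.

\medskip

{\bf (B)} In this part and the next one we fix $m\geq1$ and disjoint compact polyhedra
$A_0,A_1\subset\mathbb R^n$. We use the maximum metric $d$, whose balls are cubes.

Choose $\varepsilon_1>0$ such that the closed $2m\varepsilon_1$-neighbourhoods of $A_0$ and $A_1$ are
disjoint, and let $\varepsilon_{i+1}=(2m)^{-m-2}\varepsilon_i$. Let
$\mathcal A=\mathbb Q^n\times\{\varepsilon_1,\varepsilon_2,\ldots\}$. We write $a\in\mathcal A$ as
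$a=(c_a,\rho_a)$, and for $0\leq s\leq m$ and $j=0,1$ we put
\begin{align*}
K_a^s&=\{p\in\mathbb R^n: d(p,c_a)\leq(2m)^{-s}\rho_a\},\\
D_a^s&=\{p\in\mathbb R^n: d(p,c_a)\geq 2s\rho_a\},\\
A_j^s&=\{p\in\mathbb R^n: d(p,A_j)\leq 2(m-s)\varepsilon_1\}.
\end{align*}
These sets decrease as $s$ grows, and $A_j^m=A_j$. The sets $K_a=K_a^m$ and $D_a=D_a^m$ are disjoint,
and for any point $p$ and any closed set $E$ in $\mathbb R^n$ missing $p$,
\begin{equation}\label{base}
p\in\Int K_a\quad\text{and}\quad E\subset\Int D_a\quad\text{for some } a\in\mathcal A.
\end{equation}

We shall use the groups associated with $\mathcal A$ in sec.~2 (C). No continuity is required of the
functions below.

\begin{claim}\label{words}
There are functions $w_J:\mathbb R^n\to F_J$, indexed by the sets $J\subset\mathcal A$ of cardinality
$s\leq m$, such that for $a\in J$ and $j=0,1$:
\begin{itemize}
\item[(i)] $\pi_a\circ w_J=w_{J-a}$,
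\item[(ii)] $w_J(p)^{-1}w_J(q)\in\iota_a(F)$ for $p,q\in K_a^s$,
\item[(iii)] $w_J(p)\in F_{J-a}$ for $p\in D_a^s$,
\item[(iv)] $w_J(p)=x_\emptyset^{\,j}$ for $p\in A_j^s$.
\end{itemize}
\end{claim}

Let $w_\emptyset$ be equal to $x_\emptyset$ on $A_1^0$ and to $1$ elsewhere. Assume that $J$ has
$s\geq1$ elements and that the functions indexed by smaller sets have been defined.

For each $p$, Lemma \ref{moore} applied to the elements $w_{J-a}(p)$ gives $v(p)\in F_J$ with
$\pi_a(v(p))=w_{J-a}(p)$, $a\in J$. If $b\in J$ and $p\in D_b^{s-1}$, all these elements lie in
$F_{J-b}$. If $p\in A_j^{s-1}$, they are all equal to $x_\emptyset^{\,j}\in F_\emptyset$. Therefore
\begin{equation}\label{v}
v(p)\in F_{J-b}\ \text{ for } p\in D_b^{s-1},\qquad
v(p)=x_\emptyset^{\,j}\ \text{ for } p\in A_j^{s-1}.
\end{equation}
Thus $v$ satisfies (i), (iii) and (iv). We let $w_J=v$ outside of $\bigcup_{b\in J}K_b^s$, and we shall
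correct $v$ on each component $Z$ of this union to get (ii).

Among the indices $a\in J$ with $K_a^s\subset Z$, fix one with the largest $\rho_a$. The diameter of $Z$
is at most $2m(2m)^{-s}\rho_a$, so $Z\subset K_a^{s-1}$. The sets $\mathbb R^n\setminus D_b^{s-1}$ with
$b\in J$ and $\rho_b<\rho_a$ have diameters adding up to at most
$4m^2(2m)^{-m-2}\rho_a=(2m)^{-m}\rho_a$, and hence they do not cover the cube $K_a^{s-1}$. Let
$z\in K_a^{s-1}$ be a point outside all of them. Then, for $q\in Z$ and $b\in J$,
\begin{equation}\label{z}
q\in D_b^s\ \Rightarrow\ z\in D_b^{s-1},\qquad q\in A_j^s\ \Rightarrow\ z\in A_j^{s-1}.
\end{equation}
For $\rho_b<\rho_a$ the first implication holds by the choice of $z$, and the remaining assertions
follow from $d(q,z)\leq2\rho_a$. We define
\begin{equation}\label{w}
w_J(q)=v(z)\,\iota_a\bigl(w_{J-a}(z)^{-1}w_{J-a}(q)\bigr)\quad\text{for } q\in Z.
\end{equation}

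Let us check (i). Since $\pi_a\iota_a=\pi_a$, we have $\pi_a(w_J(q))=w_{J-a}(q)$. For $b\in J-a$, put
$g=w_{J-b}(z)^{-1}w_{J-b}(q)$. As $z,q\in K_a^{s-1}$, condition (ii) for $J-b$ gives $\iota_a(g)=g$.
Since $\pi_b\circ w_{J-a}=\pi_a\circ w_{J-b}$, it follows that
\[
\pi_b(w_J(q))=w_{J-b}(z)\,\iota_a\pi_a(g)=w_{J-b}(z)\,g=w_{J-b}(q).
\]

To check (ii), let $p,q\in K_b^s\subset Z$. Then
\[
w_J(p)^{-1}w_J(q)=\iota_a\bigl(w_{J-a}(p)^{-1}w_{J-a}(q)\bigr).
\]
This element belongs to $\iota_b(F)$. For $b=a$ this is evident, and otherwise it follows from (ii) for
$J-a$, because $\iota_a$ commutes with $\iota_b$.

If $q\in Z\cap D_b^s$, then $b\neq a$, as $d(q,c_a)\leq\rho_a$, and by \eqref{z} both $z$ and $q$ lie in
$D_b^{s-1}$. By \eqref{v} and (iii) for $J-a$, the elements $v(z)$, $w_{J-a}(z)$, $w_{J-a}(q)$ belong
to $F_{J-b}$. This subgroup is invariant under $\iota_a$, and we get (iii).

Finally, if $q\in Z\cap A_j^s$, then $z,q\in A_j^{s-1}$ by \eqref{z}. The first factor in \eqref{w} is
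then $x_\emptyset^{\,j}$ and the second is $1$, which gives (iv).

\medskip

{\bf (C)} We shall now turn the functions $w_J$ into partitions. It is important that the pairs
$K_a$, $D_a$ were chosen before the sets $W_a$ in the next claim.

\begin{claim}\label{cut}
Let $P$ be a locally compact polyhedron and let $\varphi:P\to\mathbb R^n$ be piecewise linear. Let
$W_a$, $a\in\mathcal A$, be a locally finite family of closed subpolyhedra of $P$, each point belonging
to $W_a$ for at most $m$ indices $a$. Then there are a partition $N$ in $P$ between
$\varphi^{-1}(A_0)$ and $\varphi^{-1}(A_1)$, and partitions $M_a$ in $P$ between $\varphi^{-1}(K_a)$
and $\varphi^{-1}(D_a)$, such that
\[
N\cap M_a\cap W_a=\emptyset\quad\text{for all } a\in\mathcal A.
\]
\end{claim}

Let $Q=I^{\mathcal A}$ and let $Y$ be obtained from $Q\times I$ by collapsing $Q\times\{0,1\}$ to a base
point. For closed $\Lambda\subset Q$, let $Y(\Lambda)\subset Y$ consist of the base point and the image
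of $\Lambda\times I$.

For finite $J\subset\mathcal A$, the set $Q_J=\{u\in Q: u_a\in\{0,1\}\text{ for } a\in J\}$ has one
component for each $\sigma\subset J$, namely the convex set on which $\{a\in J:u_a=1\}=\sigma$. If
$\Lambda$ is a union of components of $Q_J$, then contracting each of them to a point deforms
$Y(\Lambda)$ onto a wedge of circles. Hence the higher homotopy groups of $Y(\Lambda)$ vanish, and its
fundamental group is the subgroup of $F_J$ generated by the corresponding $x_\sigma$. For
$J'\subset J$, the inclusion $Y(Q_J)\subset Y(Q_{J'})$ sends $x_\sigma$ to $x_{\sigma\cap J'}$, and so,
by (i), it sends $w_J(p)$ to $w_{J'}(p)$.

Triangulate $P$ so that all the sets $\varphi^{-1}(A_j)$, $W_a$, $W_a\cap\varphi^{-1}(K_a)$ and
$W_a\cap\varphi^{-1}(D_a)$ are subcomplexes. For a closed simplex $\tau$, the set
$J(\tau)=\{a:\tau\subset W_a\}$ has at most $m$ elements. We put $\Lambda(\tau)=\emptyset$ if
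$\varphi(\tau)\subset A_0\cup A_1$. Otherwise, $\Lambda(\tau)$ is the set of $u\in Q_{J(\tau)}$ such
that, for $a\in J(\tau)$,
\[
u_a=1\ \text{ if } \varphi(\tau)\subset K_a,\qquad u_a=0\ \text{ if } \varphi(\tau)\subset D_a.
\]
Notice that $\Lambda(\tau')\subset\Lambda(\tau)$ whenever $\tau'$ is a face of $\tau$.

We shall construct a continuous map $f:P\to Y$ taking each simplex $\tau$ into $Y(\Lambda(\tau))$. All
vertices go to the base point. For an edge $\tau=[p,q]$, conditions (ii)--(iv) show that the reduced
word representing
\[
w_{J(\tau)}(\varphi(p))^{-1}\,w_{J(\tau)}(\varphi(q))
\]
contains only generators corresponding to components of $\Lambda(\tau)$. We map the edge to a loop in
$Y(\Lambda(\tau))$ representing this element.

The boundary of a triangle $\tau$ is now mapped into $Y(\Lambda(\tau))$. By (i), the class of this loop
in $F_{J(\tau)}$ has the form $(g_1^{-1}g_2)(g_2^{-1}g_3)(g_3^{-1}g_1)=1$, the $g_i$ being the values of
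$w_{J(\tau)}\circ\varphi$ at the vertices. Since the fundamental group of $Y(\Lambda(\tau))$ is a
subgroup of $F_{J(\tau)}$, the map extends over $\tau$ with values in $Y(\Lambda(\tau))$. It extends
over the simplices of higher dimensions, as the higher homotopy groups vanish.

Let $w_\emptyset(\varphi(p))=x_\emptyset^{\,e(p)}$. The composition of $f$ with the projection of $Y$
onto $I/\{0,1\}=\mathbb R/\mathbb Z$ has degree $e(q)-e(p)$ on each edge $[p,q]$. It therefore lifts to
a continuous function $h:P\to\mathbb R$ which agrees with $e$ at the vertices. On $\varphi^{-1}(A_j)$
the map $f$ is constant and $e=j$, so $h=j$ there. Hence $N=h^{-1}(\frac12)$ is a partition between
$\varphi^{-1}(A_0)$ and $\varphi^{-1}(A_1)$.

For $p\in N$ we can write $f(p)=(u(p),\frac12)$, where $u:N\to Q$ is continuous. On $N\cap W_a$ the
coordinate $u_a$ takes only the values $0$ and $1$. It equals $1$ at those points of $N\cap W_a$ which
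lie in $\varphi^{-1}(K_a)$, and $0$ at those which lie in $\varphi^{-1}(D_a)$. Consequently, the closed
sets
\[
\varphi^{-1}(K_a)\cup\bigl(W_a\cap u_a^{-1}(1)\bigr)\quad\text{and}\quad
\varphi^{-1}(D_a)\cup\bigl(W_a\cap u_a^{-1}(0)\bigr)
\]
are disjoint and cover $N\cap W_a$. Any partition between them can serve as $M_a$.

\medskip

{\bf (D)} The sets $W_a$ will be grids in general position, as in the covers of Kolmogorov and
Ostrand, cf. \cite{Os}. Enumerate $\mathcal A$ as $a_1,a_2,\ldots$ and choose pairwise disjoint dense
sets $R_a\subset(0,1)$, $a\in\mathcal A$. For each $k$ pick a finite subset of $R_a$ cutting $I$ into
intervals shorter than $\frac1k$, and let $G_{a,k}$ be the set of points in $I^n$ with at least one
coordinate in this subset. Then $I^n\setminus G_{a,k}$ has finitely many components, each of diameter
less than $\frac1k$. For fixed $k$, a point belongs to $G_{a,k}$ for at most $n$ indices $a$.

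We are ready for the transfinite induction.

\begin{claim}\label{induction}
For $\gamma<\omega_1$ and $n\geq1$, between any disjoint closed sets $A$, $B$ in
$X=S_{\lambda_\gamma}\times I^n$ there is a partition $L$ with $\ind L\leq\omega+\gamma+1$. If $n=1$,
one can have $\ind L\leq\omega+\gamma$.
\end{claim}

Assume that the claim holds for all $\gamma'<\gamma$ and all $n$, and let us use the notation of (A).
Each $X_k$ is either a cube or of the form $S_{\lambda_{\gamma'}}\times I^{n'}$ with $\gamma'<\gamma$
and $n'\geq1$. Hence between any disjoint closed sets in $X_k$ there is a partition with $\ind$ at most
$\omega+\gamma$.

Fix disjoint compact polyhedra $A_0,A_1\subset I^n$ whose interiors in $I^n$ contain $r(A\cap C)$ and
$r(B\cap C)$, respectively. Suppose we are given partitions $N_k$ in $I^n$ between $A_0$ and $A_1$, and
open sets $U_k\supset N_k$. The set $(I^n\setminus U_k)\cup A_0\cup A_1$ is split by the sides of $N_k$
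into two disjoint closed sets, containing $A_0$ and $A_1$. For large $k$ we apply the preceding
observation to their preimages in $X_k$, and for the remaining $k$ to $A\cap X_k$ and $B\cap X_k$. From
the resulting partitions we assemble a partition $L$ between $A$ and $B$ such that
\begin{equation}\label{L}
\begin{gathered}
\ind(L\cap X_k)\leq\omega+\gamma\quad\text{for all } k,\\
r(L\cap X_k)\subset U_k\quad\text{for almost all } k.
\end{gathered}
\end{equation}
It remains to choose $N_k$ and $U_k$.

If $n=1$, let all $N_k$ be one and the same finite set, and let $U_k$ be its $\frac1k$-neighbourhood.
Then $L$ is thin, and $\ind L\leq\omega+\gamma$ by Claim \ref{thin}.

Let $n\geq2$, and carry out the construction in (B) for $A_0$, $A_1$ and $m=n$. For each $k$, apply
Claim \ref{cut} to the inclusion of $P=I^n$ in $\mathbb R^n$, with $W_a=G_{a,k}$ for
$a\in\{a_1,\ldots,a_k\}$ and $W_a=\emptyset$ otherwise. We obtain a partition $N_k$ between $A_0$ and
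$A_1$, and partitions $M_{a,k}$ between $K_a\cap I^n$ and $D_a\cap I^n$, such that $N_k$ is contained in
the open set
\[
U_k=I^n\setminus\bigcup_{i\leq k}\bigl(M_{a_i,k}\cap G_{a_i,k}\bigr).
\]

To show that $\ind L\leq\omega+\gamma+1$, it is enough, by \eqref{L}, to consider a point
$x\in L\cap C$ and a closed set $E\subset X$ missing $x$. By \eqref{base}, there is $a\in\mathcal A$
with $r(x)\in\Int K_a$ and $r(E\cap C)\subset\Int D_a$. We assemble a partition $M$ in $X$ between $x$
and $E$ from the sets $r_k^{-1}(M_{a,k})$ for large $k$ and the empty sets for the remaining $k$.

For almost all $k$, the compactum $r(L\cap M\cap X_k)$ lies in $U_k\cap M_{a,k}$, and so it misses
$G_{a,k}$. It is therefore a finite union of pairwise disjoint closed sets of diameter less than
$\frac1k$. Thus $L\cap M$ is thin, and Claim \ref{thin} gives $\ind(L\cap M)\leq\omega+\gamma$. This
proves Claim \ref{induction}.

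\medskip

{\bf (E)} Let $\lambda=\lambda_\gamma$. By Claim \ref{induction},
\[
\ind S_{\lambda+1}\leq\omega+\gamma+1\quad\text{and}\quad
\ind S_{\lambda+n}\leq\omega+\gamma+2\ \text{ for } n\geq2.
\]
The first inequality is an equality by Theorem \ref{lux}, as $\Ind S_{\lambda+1}>\lambda$. To see that
so is the second, it suffices to consider $n=2$.

Let $L$ be a partition in $S_\lambda\times I^2$ between the point $(\infty,0,0)$ and the set
$S_\lambda\times\{1\}\times I$, and suppose that $\ind L\leq\omega+\gamma$. The first side of $L$
contains a set $T\times\{0\}\times[0,t]$, where $0<t\leq1$ and $T$ is $S_\lambda$ with finitely many
summands removed. So the trace of $L$ on $T\times I\times[0,t]$ is a partition between the two faces
corresponding to the factor $I$. By Theorem \ref{lux}, $\Ind L\leq\lambda$. Hence, by Remark \ref{ext},
there is a partition $L'$ in $T\times I\times[0,t]$ between the two faces corresponding to the factor
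$[0,t]$, with $\Ind(L\cap L')<\lambda$. This contradicts Theorem \ref{ess}, because $T$ contains
$S_\nu$ for arbitrarily large $\nu<\lambda$. Thus $\ind S_{\lambda+2}\geq\omega+\gamma+2$.

Finally, the point $\infty$ has arbitrarily small closed-and-open neighbourhoods in $S_\lambda$, and
therefore $\ind S_\lambda=\sup_{\beta<\lambda}\ind S_\beta$. For $\gamma=0$ this supremum is $\omega$.
For $\gamma>0$ it equals $\sup_{\gamma'<\gamma}(\omega+\gamma'+2)$, which is $\omega+\gamma+1$ if
$\gamma$ is a successor and $\omega+\gamma$ if $\gamma$ is a limit. The proof of Theorem \ref{main} is
complete.

\medskip

\begin{remark}
The sets $L\cap M$ obtained in (D) for different indices $a$ avoid different grids, so their finite
unions need not be thin. This is why the argument works for points but not for arbitrary closed sets,
and does not conflict with the equality $\Ind S_\alpha=\alpha$.
\end{remark}

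\section{Comments}

{\bf 4.1. Finite-dimensional factors.}
Let $\alpha=\lambda_\gamma+n$ with $n\geq2$. For any non-empty finite-dimensional space $T$, the product
$S_\alpha\times T$ contains $S_\alpha$ and embeds in some $S_{\alpha+k}$, $k<\omega$. Hence
$\ind(S_\alpha\times T)=\ind S_\alpha$. In contrast, by the theorem of Pol and Re\'{n}ska \cite{PR},
already $S_\alpha\times I$ admits no light map into $S_\alpha$.

\medskip

{\bf 4.2. Coincidence of the two dimensions.}
If $\gamma<\omega\cdot\gamma$, then also $\gamma+2<\omega\cdot\gamma$. Theorem \ref{main} shows
therefore that, for $\alpha=\lambda_\gamma+n$, we have $\ind S_\alpha=\Ind S_\alpha$ exactly when
$\gamma=\omega\cdot\gamma$ and $n\leq2$.

\medskip

{\bf 4.3. A cube without an open face.}
The compactness degree $\cmp$ is defined like $\ind$, except that the value $-1$ is assigned to all
compacta, cf. \cite{AN}. De Groot and Nishiura \cite{GN} asked whether the space
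$Z_n=I^{n+1}\setminus\bigl((0,1)^n\times\{0\}\bigr)$ satisfies $\cmp Z_n\geq n$. Chatyrko and Hattori
\cite{CH} answered this in the negative for $n\geq5$, by an estimate logarithmic in $n$. Claim \ref{cut}
yields
\[
\cmp Z_n\leq2\quad\text{for all } n.
\]

Indeed, write $Z_n=P\cup C$, where $P=I^n\times(0,1]$ and $C=\partial I^n\times\{0\}$. Let
$\varphi:Z_n\to I^n$ be the projection, and let $C_t$ be the compactum $C\cup(I^n\times[t,1])$,
$0<t\leq1$. The points of $P$ have compact neighbourhoods, so we need to consider only points $x\in C$.

If a closed set $E\subset Z_n$ misses $x$, there are disjoint compact polyhedra $A_0,A_1\subset I^n$
whose interiors in $I^n$ contain, respectively, $\varphi(x)$ and
$\varphi\bigl(E\cap(I^n\times[0,t])\bigr)$ for all small $t>0$. As in sec.~3 (A), any partition $N$ in
$I^n\times(0,t]$ between the preimages of $A_0$ and $A_1$ gives a partition in $Z_n$ between $x$ and $E$
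contained in $N\cup C_t$.

Carry out the construction in sec.~3 (B) for $A_0$, $A_1$ and $m=n+1$. For $a=a_i$, pick a sequence
$\frac1i>t_1>t_2>\ldots$ in $R_a$ converging to $0$, and put
\[
W_a=\bigcup_k\Bigl(\bigl(I^n\times\{t_k\}\bigr)\cup\bigl(G_{a,k}\times[t_{k+1},t_k]\bigr)\Bigr).
\]
This family is locally finite in $P$, and each point of $W_a$ has a coordinate in $R_a$. Hence Claim
\ref{cut} applies and gives partitions $N$ and $M_a$ in $P$.

From $N$ we get a partition $L$ between $x$ and $E$. By \eqref{base}, between any point of $L\cap C$ and
any closed set missing it there is a partition $M$ obtained in the same way from some $M_a$. Then
$L\cap M\cap W_a\subset C_t$ for some $t>0$. For small $t'>0$, the part of $L\cap M$ in
$I^n\times(0,t']$ is thus a locally finite union of pairwise disjoint compacta, whose diameters tend
uniformly to $0$ with $t'$. As in the proof of Claim \ref{thin}, between any point of $C$ and any closed
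set missing it there is a partition meeting $L\cap M$ inside some $C_{t'}$. Hence $\cmp(L\cap M)\leq0$,
so $\cmp L\leq1$ and $\cmp Z_n\leq2$.

\end{document}
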